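# A direct proof of the Krawczyk–Walczak bound for the coloring game on posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krawczyk and Walczak proved that Alice wins the $(2,1)$-coloring game on the incomparability graph of a poset of width $w$ with $w2^{w-1}$ colors. We give a short proof of the same bound. Colors are binary strings, Alice copies Bob's last color as closely as the rules allow, and a one-paragraph induction shows that she wins. By a separate argument, we prove their conjecture that the $(a,b)$-game chromatic number is bounded in terms of the width exactly when $a\ge 2b$.

## 1. Introduction

In the *$(a,b)$-coloring game*, Alice and Bob properly color the vertices of a finite graph from a fixed set of colors. A *move* colors one uncolored vertex. In each round Alice makes $a$ moves and then Bob makes $b\ge1$ moves. The game ends when no legal move remains, and Alice wins if all vertices are then colored. The least number of colors with which she has a winning strategy is the *$(a,b)$-game chromatic number*, introduced by Kierstead [4].

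We play on the incomparability graph of a finite poset $P$, so two points are *neighbors* if they are incomparable. Let $\chi_g(a,b,w)$ be the supremum of the $(a,b)$-game chromatic number over posets of width $w$. Our main purpose is a simpler proof of the following theorem.

**Theorem A** (Krawczyk and Walczak [5, Theorem 6]). *For every $w\ge1$,*
$$\chi_g(2,1,w)\le w2^{w-1}.$$

### Previous results

Krawczyk and Walczak also showed that $\chi_g(2,1,w)\ge 2^{w-1}$, and that $\chi_g(a,b,w)=\infty$ when $w\ge2$ and $a<2b$. They conjectured that $\chi_g(a,b,w)$ is finite whenever $a\ge 2b$ [5, Conjecture 1]. I know of no other proof of Theorem A, no improvement of it, and no earlier solution of the conjecture.

The proof of Theorem A sketched in [5] passes through an auxiliary Presenter–Painter game with three kinds of rounds and a dummy color. Painter's strategy is defined recursively, by simulating a game with half as many colors. An invariant linking the two games, quantified over all intervals, must be maintained in each kind of round. Alice then simulates $w$ such games.

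### What is new

**A direct proof of Theorem A** (Sections 2 and 3). Alice follows one explicit rule, which depends only on the current position and Bob's last move. There is no auxiliary game, simulation or dummy color, and no case analysis. Instead of maintaining an invariant throughout the play, we look back at the moves that took colors away from a single point. The only outside result used is Dilworth's theorem.

Several ideas come from [5]: a separate palette for each chain, strictly nested intervals, and replying inside Bob's interval with a paired color. Our rule can be viewed as a closed-form replacement for their recursive pairing. The simplification lies in this rule and its analysis.

**A proof of the conjecture** (Section 4). This argument is independent of Section 3.

**Theorem B.** *If $a\ge2b$, then $\chi_g(a,b,w)\le bw4^{w-1}$.*

Section 5 writes out the lower bound of [5] for $a<2b$, so that both directions of the conjecture are proved here. Krawczyk and Walczak also used that construction to answer a question of Havet and Zhu [3], bounding its Grundy number by a theorem of Bosek, Krawczyk and Matecki [1]. We replace that appeal with a direct argument giving the bound $5$.

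## 2. Intervals and depth

A point *sees* a color if one of its neighbors has that color. It sees a set of colors if it sees each of them. No point sees its own color, and a color is legal at an uncolored point exactly when the point does not see it.

Fix a chain $C$ in a poset $P$ of width $w$. For $x\in P$, let $I(x)$ be the set of neighbors of $x$ in $C$. For nonempty intervals $I,J$ of $C$, write $J\Subset I$ if $I$ contains a point below all of $J$ and a point above all of $J$. This relation is transitive and implies $J\subset I$. The following fact is implicit in [5].

**Lemma 1.** *Each $I(x)$ is an interval of $C$. If $I(x_d)\Subset\dots\Subset I(x_1)$ are nonempty, then $d\le w-1$.*

*Proof.* If $p<z<q$ and $x$ is incomparable to $p$ and $q$, then $x$ is incomparable to $z$, by transitivity. In particular, $I(x)$ is an interval.

Suppose $I(y)\Subset I(x)$. Take $v\in I(y)$ and $p,q\in I(x)\setminus I(y)$ with $p<v<q$. The point $y$ is comparable to $p$ and $q$ but not to $v$, which forces $p<y<q$. Hence $x$ is incomparable to $y$. It follows that $x_1,\dots,x_d$ and any point of $I(x_d)$ form an antichain of size $d+1$. ∎

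When $I(x)\neq\emptyset$, define the *depth* $d(x)$ as the largest $d$ for which there is a sequence $I(x)=I(x_d)\Subset\dots\Subset I(x_1)$. Thus
$$1\le d(x)\le w-1,\qquad\text{and}\qquad I(y)\Subset I(x)\ \Longrightarrow\ d(y)>d(x).\tag{1}$$

## 3. Proof of Theorem A

By Dilworth's theorem [2], partition $P$ into $w$ chains. Give each chain its own *palette* of $2^{w-1}$ colors, labeled by the binary strings of length $w-1$. Alice always colors a point from the palette of its own chain.

> **Alice's rule.** Suppose Bob has just given a point $x$ a color $c$ from the palette of the chain $C$. Among the legal moves that color a point of $I(x)\subseteq C$ from this palette, consider those whose color has the longest common prefix with $c$. Make one of them at the lowest possible point, and one at the highest possible point.

The two points are comparable, so the moves do not conflict. If the points coincide, the rule prescribes one move, and if there are no such legal moves, it prescribes none. Alice makes any remaining moves, including those of her first turn, arbitrarily from the points' own palettes.

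It suffices to show that no uncolored point ever sees its whole palette. Then Alice can always follow her strategy, and the game ends with every point colored. So suppose otherwise, and stop the game the first time an uncolored point $v$, in a chain $C$, sees the whole palette of $C$.

A *block* is the set of all colors of this palette with a given prefix. For a block $B$, let $x_B$ be the neighbor of $v$ whose coloring first made $v$ see all of $B$. Its color is in $B$ and it lies outside $C$, so Bob colored it.

**Claim.** *If $B$ is a block of size $2^h$, then $d(x_B)\ge h+1$, and as soon as $x_B$ is colored, every point of $I(x_B)$ sees $B$.*

*Proof.* We use induction on $h$, the case $h=0$ being clear. Split $B$ into two blocks $B_0,B_1$ of size $2^{h-1}$, named so that $x=x_{B_0}$ was colored before $y=x_{B_1}$. Then $x_B=y$.

Just after Bob colored $x$, no color of $B_0$ was legal in $I(x)$, by induction, while some color of $B_1$ was still legal at $v$. Bob's color was in $B_0$, so the moves with the longest common prefix were exactly those with colors in $B_1$. Alice therefore gave colors of $B_1$ to points $p,q\in I(x)$ with $p\le v\le q$. Since $v$ is still uncolored, $p<v<q$.

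By induction, every point of $I(y)$ sees $B_1$ as soon as $y$ is colored. No point sees its own color, so the interval $I(y)$ contains neither $p$ nor $q$. It does contain $v$, so
$$I(y)\Subset I(x).$$
Hence $d(y)>d(x)\ge h$. Moreover, the points of $I(y)$ lie in $I(x)$, so they already see $B_0$. Thus they see all of $B$. ∎

Taking $B$ to be the whole palette gives $d(x_B)\ge w$, contradicting (1). This proves Theorem A. ∎

## 4. Proof of Theorem B

When $b\ge2$, Bob can use both halves of a block before Alice replies, so the rule above no longer suffices. Instead we split each chain in advance so that the intervals are organized into a forest, and then we count.

The case $w=1$ is trivial. Let $m=w-1\ge1$, and partition $P$ into $w$ chains.

### Splitting a chain

Fix one of the chains, $C$. For each $d\in\{1,\dots,m\}$, cut $C$ into consecutive intervals, called *$d$-pieces*, from the bottom up. Each piece is the longest initial segment $D$ of what remains such that no $x$ of depth $d$ has $I(x)\Subset D$. A single point always qualifies, so the pieces are nonempty.

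If $d(x)=d$, then $I(x)$ meets at most two $d$-pieces, and these are consecutive. Otherwise $I(x)$ would contain a whole piece $D$ together with the next point of $C$. The maximality of $D$ would then give a point $y$ of depth $d$ with $I(y)\Subset I(x)$, contrary to (1).

Number the $d$-pieces in order. Split $C$ into $2^m$ *classes*, possibly empty, by recording for each $d$ whether a point's $d$-piece is odd or even.

Within a class $X$, two points belong to the same *cell of level $d$* if they lie in the same $e$-piece for every $e\le d$. We regard cells of different levels as distinct, even if they are equal as sets. The *children* of a cell are the cells of the next level contained in it.

**Lemma 2.** *If $I(x)\cap X\ne\emptyset$, then $I(x)\cap X$ is an initial or final segment of a cell $K(x)$ of level $d(x)$.*

*Proof.* Let $d=d(x)$ and take a sequence $I(x)=I(x_d)\Subset\dots\Subset I(x_1)$. By (1), $d(x_e)=e$ for each $e\le d$. So $I(x)\subseteq I(x_e)$ meets at most two consecutive $e$-pieces, and by parity only one of them meets $X$. Thus $I(x)\cap X$ lies in a single cell $K$ of level $d$.

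Let $D$ be the $d$-piece containing $K$. Since $I(x)\Subset D$ fails, $I(x)\cap D$ is an initial or final segment of $D$. Intersecting with $K$ gives the result. ∎

### The strategy

Give each of the $w2^m$ classes its own palette of
$$k=b(2^m-1)+1$$
colors. This uses at most $bw4^m$ colors in total. Alice always colors a point from the palette of its own class.

For each color of its class's palette, Alice labels a cell *open*, *burnt* or *fenced*. Initially all labels are open, and only open labels ever change.

* Suppose Bob gives $x$ a color $c$ from the palette of a class $X$ that contains a neighbor of $x$. If the cell $K(x)$ of $X$ is open for $c$, we call the move an *ignition* of that cell. The cell becomes burnt for $c$, and the fire spreads at once: as long as a cell burnt for $c$ has a child open for $c$, that child becomes burnt for $c$. Other moves of Bob change no labels.

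* Alice treats the ignitions of Bob's last turn one at a time. If the ignited cell $K$ is still open for some color $c'$, she *answers* the ignition. She labels $K$ fenced for $c'$, and gives $c'$ to the lowest and highest uncolored points of $K$ at which it is legal, if there are any.

This takes at most $2b\le a$ moves. She makes her remaining moves arbitrarily from the points' own palettes.

### Why it wins

Consider any moment up to which Alice has followed the strategy, and any uncolored point $v$. Let $K_1\supseteq\dots\supseteq K_m$ be the cells containing $v$. We show that some color of its palette is legal at $v$. All colors below belong to that palette.

*Step 1: $K_m$ is not burnt for every color.* Let $t_d$ be the number of colors for which $K_d$ is not burnt, and put $t_0=k$. Let $n_d$ be the number of ignitions of $K_d$ so far. A cell burns only through an ignition or through its parent, so $t_{d-1}\le t_d+n_d$.

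Each answered ignition of $K_d$ fences it for a new color, so at most $t_d$ ignitions of $K_d$ have been answered. If Alice is ever unable to answer one, then $K_d$ is open for no color and is never ignited again. So all its unanswered ignitions come from a single turn of Bob, and $n_d\le t_d+b$. Therefore
$$t_{d-1}+b\le 2(t_d+b)\qquad(1\le d\le m).$$
This gives $2^m(t_m+b)\ge k+b>2^mb$, and so $t_m>0$.

*Step 2: if $v$ sees $c$, then $K_m$ is burnt for $c$.* Let $x$ be the first neighbor of $v$ to receive $c$. Bob colored $x$, and $K(x)=K_d$ for $d=d(x)$.

Suppose one of $K_d,\dots,K_m$ was fenced for $c$ before this move. At the time of fencing $c$ was legal at $v$, so Alice gave $c$ to points $p<v<q$ of $K_d$. By Lemma 2, $I(x)$ contains $p$ or $q$, which makes Bob's move illegal.

So none of these cells was fenced for $c$. After the move $K_d$ was burnt for $c$, and a burnt cell never keeps an open child. Hence $K_{d+1},\dots,K_m$ were burnt for $c$ too.

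By the two steps, $v$ does not see its whole palette. Thus Alice can always continue, and she wins. ∎

## 5. The case $a<2b$

The construction and Bob's strategy in this section are due to Krawczyk and Walczak [5, Lemmas 10 and 11], who give them in outline. The explicit bound $5$ and its proof are new.

The *Grundy number* of a graph is the largest number of colors in a first-fit coloring. In such a coloring, every vertex of color $j$ has neighbors of all colors $1,\dots,j-1$.

**Theorem C** (cf. [5, Theorems 3 and 7]). *Let $a<2b$ and $k\ge1$. There is a poset of width $2$ whose incomparability graph has $(a,b)$-game chromatic number greater than $k$ and Grundy number at most $5$.*

*Proof.* Let $C=\{1<\dots<n\}$ with $n=2^k$. Form a second chain $C'$ with $2k$ consecutive points for each of the intervals
$$[1,1],\ [1,2],\ \dots,\ [1,n],\ [2,n],\ \dots,\ [n,n],$$
in this order. Put a point $x$ associated with $[l,r]$ above each $i<l$ and below each $i>r$ of $C$. Both $l$ and $r$ are nondecreasing along $C'$, so this defines a poset $Q$ of width $2$, in which $I(x)=[l,r]$.

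Set $N_j=(2a+2b)^{k-j}$. Let $P$ consist of $N_0$ copies of $Q$, each entirely above the previous one. There are no edges between different copies.

*Advancing one copy.* Suppose the game has $\ell\le k$ colors. A copy is at *stage $j$* if at most $2j$ of its points are colored and there is a set $S$ of $j$ colors such that:

* every color used on its chain $C$ belongs to $S$;
* some set $U$ of $2^{k-j}$ uncolored points of $C$ consists of points that see $S$.

All copies start at stage $0$. Bob wins if one reaches stage $\ell$. Call a copy *$j$-ready* if it was at stage $j$ and at most one move has been made in it since.

For $j<\ell$, Bob can bring a $j$-ready copy to stage $j+1$ in one move. If the extra move colored a point of $C$, call that point $p$, and otherwise choose any $p\in C$. If $p$ has a color outside $S$, call it $c$, and otherwise choose any $c\notin S$. Then $c$ does not occur on $C\setminus\{p\}$.

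One of the two segments of $C\setminus\{p\}$ contains at least $2^{k-j-1}$ points of $U$. At most $2j+1<2k$ points of the copy are colored, so some uncolored $x\in C'$ has this segment as $I(x)$. Bob gives $x$ the color $c$. The set $S\cup\{c\}$ now witnesses stage $j+1$.

*Advancing many copies.* Suppose $j<\ell$ and that $N_j$ copies are $j$-ready at the start of a round. Put $t=2N_{j+1}$. During the next $t$ rounds, Bob uses each move to advance one of these copies that has not been touched in these rounds. He never runs out, because the rounds contain only $(a+b)t=N_j$ moves.

He advances $bt$ copies, and Alice moves twice or more in at most $at/2$ of them. So at least $(b-a/2)t\ge t/2=N_{j+1}$ copies are then $(j+1)$-ready. By induction, Bob reaches stage $\ell$ and wins.

*The Grundy number.* It suffices to consider a first-fit coloring of $Q$. Let $L$ consist of the points $x\in C'$ with $1\in I(x)$, and let $R=C'\setminus L$. Within each of $L$ and $R$, the neighborhoods are nested.

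Suppose $v\in C$ and $y\in L$ both have color $j$. Then $v$ has no neighbor $x\in L$ of a smaller color. Indeed, $v\in I(x)\setminus I(y)$ would give $I(y)\subset I(x)$. Since $y$ sees the color of $x$, so would $x$, which is impossible. The same holds with $R$ in place of $L$. Consequently:

* if a color occurs in $C$ and in one of $L,R$, then all smaller colors occur in the other;
* no color $j\ge2$ occurs in all three of $C,L,R$.

If color $6$ is used, some edge between $C$ and $C'$ has ends colored $5$ and $6$. Thus each of the colors $1,\dots,4$ occurs in both $C$ and $C'$. Say $4$ occurs in $L$, the other case being symmetric. Then $3$ and $2$ occur in $R$, and since $3$ occurs in $R$, color $2$ occurs in $L$. So $2$ occurs in all three sets, a contradiction. ∎

The game Grundy number of Havet and Zhu is at most the Grundy number. So the case $a=b=1$ recovers the answer in [5] to their question: the game chromatic number is not bounded by a function of the game Grundy number.

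Placing an antichain of size $w\ge2$ above $P$ makes its width $w$ and does not affect Bob's strategy. Together with Theorem B, this proves Conjecture 1 of [5].

**Corollary.** *For $w\ge2$, we have $\chi_g(a,b,w)<\infty$ if and only if $a\ge2b$.*

The second conjecture of [5], on the asymmetric Grundy game, is not addressed here.

## References

1. B. Bosek, T. Krawczyk and G. Matecki, First-fit coloring of incomparability graphs, *SIAM J. Discrete Math.* 27 (2013), 126–140.
2. R. P. Dilworth, A decomposition theorem for partially ordered sets, *Ann. of Math.* 51 (1950), 161–166.
3. F. Havet and X. Zhu, The game Grundy number of graphs, *J. Combin. Optim.* 25 (2013), 752–765.
4. H. A. Kierstead, Asymmetric graph coloring games, *J. Graph Theory* 48 (2005), 169–185.
5. T. Krawczyk and B. Walczak, Asymmetric coloring games on incomparability graphs (extended abstract), arXiv:1503.04748, 2015.
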